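\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\let\mod=\undefined
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rep}{rep}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Regular orbit closures and equations of lowest weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loc and Zwara showed that the orbit closure of a module $M$ over an algebra
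$A$ is regular exactly when $A/\Ann(M)$ is hereditary and $M$ has no
self-extensions over this quotient.
We give a short proof, valid in every characteristic, by examining the
equations of lowest weight of the orbit closure.
\end{abstract}

\section{Introduction and the main result}

We work over an algebraically closed field $k$ of arbitrary characteristic.
Algebras are associative, unital and finitely generated over $k$, and modules
are left modules of finite dimension.
For $d\geq 1$, the algebra homomorphisms $A\to\End_k(k^d)$ form an affine
variety $\mod_A(d)$, on which $\GL(d)$ acts by conjugation.
A $d$-dimensional $A$-module $M$ determines an orbit $\CO_M$, and we write
$\ov{\CO}_M$ for its Zariski closure.
Singularities of these closures are studied, for instance, in \cite{LZhyp},
\cite{Zuni}, \cite{Zbad} and \cite{Zdyn}.

Our purpose is to give a simpler proof of the following theorem of Loc and
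Zwara \cite{LZ}, in which $\Ann(M)$ is the annihilator of $M$.

\begin{thm}\label{main}
For an $A$-module $M$ and $B=A/\Ann(M)$, the following conditions are
equivalent:
\begin{enumerate}
\item[(1)] the variety $\ov{\CO}_M$ is regular;
\item[(2)] $B$ is hereditary and $\Ext^1_B(M,M)=0$.
\end{enumerate}
\end{thm}

After passing to quivers, one has to show that a regular orbit closure
satisfies no equations at all.
We find a grading, compatible with the group action, in which all coordinates
have positive weight.
Regularity forces the equations of lowest weight to have non-zero linear
terms.
Schur's lemma then turns them into a relation of the quiver with a non-zero
linear term, and an admissible ideal contains no such relation.

The only earlier proof known to us is that of \cite{LZ}.
We take from it the reduction to quivers, the use of the tangent cone to
exclude cycles in the tangent space, and the idea of contradicting
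admissibility.
In particular, our Lemma~\ref{tangent} is a version of
\cite[Lemmas 3.1 and 3.2]{LZ}, which we prove again.
The argument of \cite{LZ} also determines the tangent space after a change of
arrows, constructs tangent vectors from composition series, uses an \'etale
projection, and compares the coefficients of equations under permutations of
bases.
None of these four steps is needed here.

Two further ingredients are classical, and both are proved in the text.
Lemma~\ref{positive} carries weights from a cotangent space to a coordinate
ring, as is usual for torus actions (see \cite{BB}, and
\cite[Section 4]{Gil} for a recent use in module varieties).
Lemma~\ref{paths} is an elementary case of the invariant theory of quivers
developed in \cite{LP} and \cite{Don}.

Section 2 reduces Theorem~\ref{main} to Theorem~\ref{quiver}.
The grading is constructed in Section 3, and the proof is completed in
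Section 4.

\section{Reduction to representations of quivers}

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$, an arrow
$\alpha$ going from $s(\alpha)$ to $t(\alpha)$.
In the path algebra $kQ$, let $\varepsilon_i$ be the trivial path at $i$ and
$\CR_Q$ the ideal generated by the arrows.
An ideal $J$ is admissible if $\CR_Q^r\subseteq J\subseteq\CR_Q^2$ for
some $r$.
Given a dimension vector $\dd=(d_i)$, put $V_i=k^{d_i}$,
$V=\bigoplus_iV_i$ and
$$
\rep_Q(\dd)=\bigoplus_{\alpha\in Q_1}\Hom_k(V_{s(\alpha)},V_{t(\alpha)}),
\qquad
G=\prod_{i\in Q_0}\GL(V_i)\subseteq\GL(V).
$$
The group $G$ acts by
$(g\ast W)_\alpha=g_{t(\alpha)}W_\alpha g_{s(\alpha)}^{-1}$, and $\CO_W$ is
the orbit of $W$.
Each $W\in\rep_Q(\dd)$ makes $V$ a $kQ$-module, with annihilator $\Ann(W)$.
An element $\rho\in\varepsilon_j\,kQ\,\varepsilon_i$ acts on this module by a
linear map $W_\rho:V_i\to V_j$.
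For a path $\omega=\alpha_m\ldots\alpha_1$ we have
$W_\omega=W_{\alpha_m}\cdots W_{\alpha_1}$.

Let $M$ and $B$ be as in Theorem~\ref{main}.
The algebra $B$ is finite dimensional and $M$ is a faithful $B$-module.
Since $\mod_B(d)$ is closed in $\mod_A(d)$, we may form $\ov{\CO}_M$ in
$\mod_B(d)$.
As in \cite{LZ}, we use three standard results.
\begin{itemize}
\item $B$ is Morita equivalent to $kQ/J$ for a finite quiver $Q$ and an
 admissible ideal $J$, and $J=0$ precisely when $B$ is hereditary \cite{ASS}.
 The equivalence sends $M$ to some $N\in\rep_Q(\dd)$ with $\Ann(N)=J$.
\item $\ov{\CO}_M$ is isomorphic to the fibre bundle
 $\GL(d)\times^G\ov{\CO}_N$ \cite{Bon}.
 So the regularity of $\ov{\CO}_M$ is equivalent to that of $\ov{\CO}_N$.
\item The codimension of $\ov{\CO}_N$ in $\rep_Q(\dd)$ is
 $\dim_k\Ext^1_{kQ}(N,N)$ (the Artin--Voigt formula, see \cite{Rin}).
\end{itemize}
Hence condition (2) says that $\Ann(N)=0$ and $\ov{\CO}_N=\rep_Q(\dd)$.
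As a vector space is regular, (2) implies (1).
The converse is the following statement.

\begin{thm}\label{quiver}
If $N\in\rep_Q(\dd)$ has an admissible annihilator and a regular orbit
closure, then $\ov{\CO}_N=\rep_Q(\dd)$ and $\Ann(N)=0$.
\end{thm}

\section{The tangent cone and a positive grading}

For the rest of the paper we fix $N$ as in Theorem~\ref{quiver}.
Let $R$ be the ring of polynomial functions on $\rep_Q(\dd)$; its variables
are the entries of the matrices $W_\alpha$.
Let $I\subseteq R$ be the ideal of $\ov{\CO}_N$.
It is $G$-stable, and it is prime because $G$ is connected.
Since $\Ann(N)\subseteq\CR_Q^2$, all the spaces $V_i$ and all the maps
$N_\alpha$ are non-zero.

The point $0$ belongs to $\ov{\CO}_N$.
Indeed, a power of $\CR_Q$ annihilates $N$, so we can write
$V_i=\bigoplus_{r\geq0}V_{i,r}$ with
$\varepsilon_i\CR_Q^rN=\bigoplus_{p\geq r}V_{i,p}$ for all $r$.
If $g_c\in G$ acts on $V_{i,r}$ as $c^r$, where $c\in k^\ast$, then
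$g_c\ast N$ is a polynomial in $c$ without constant term.

Let $\CT\subseteq\rep_Q(\dd)$ be the tangent space of $\ov{\CO}_N$ at $0$.
It is the $G$-stable subspace cut out by the linear parts of the elements
of $I$.
For $0\neq f\in R$, let $\init(f)$ be the non-zero homogeneous part of $f$ of
least degree.
At a regular point the tangent cone equals the tangent space
\cite[III.4]{Mum}, so
\begin{equation}\label{cone}
\init(f)\text{ vanishes on }\CT\text{ for every non-zero }f\in I.
\end{equation}
This is the only consequence of regularity that we use.

Let $Q'$ be the subquiver of $Q$ consisting of all the vertices and of those
arrows $\alpha$ for which $W_\alpha\neq0$ for some $W\in\CT$.

\begin{lem}\label{tangent}
No oriented cycle, and in particular no loop, lies in $Q'$.
\end{lem}

\begin{proof}
Otherwise $Q'$ contains a cycle $\alpha_m\ldots\alpha_1$, $m\geq1$, whose
arrows have distinct sources.
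Consider the equivariant linear map
$$
\Phi:\rep_Q(\dd)\to\End_k(V),\qquad
\Phi(W)=W_{\alpha_1}+\dots+W_{\alpha_m},
$$
whose summands occupy $m$ distinct blocks.
The matrix $\Phi(N)$ is nilpotent, since $\sum_l\alpha_l\in\CR_Q$.
So the non-leading coefficients of the characteristic polynomial of $\Phi(W)$
are homogeneous elements of $I$.
By \eqref{cone}, every matrix in $\Phi(\CT)$ is nilpotent.

The space $\Phi(\CT)$ is stable under conjugation by the diagonal torus of
$\GL(V)$, which lies in $G$.
It is therefore spanned by diagonal matrices and off-diagonal matrix units,
and nilpotency excludes the former.
By the definition of $Q'$, it contains an off-diagonal matrix unit from each
of the $m$ blocks.
Conjugating by permutation matrices in $G$, we see that it contains all the
off-diagonal matrix units lying in these blocks.
If $m\geq2$, the sum of the $(1,1)$-units of the blocks permutes $m$ basis
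vectors cyclically.
If $m=1$, the block has size at least two, and the sum of its $(1,2)$- and
$(2,1)$-units interchanges two basis vectors.
Neither sum is nilpotent, a contradiction.
\end{proof}

We can therefore choose $h:Q_0\to\BZ$ which increases strictly along the
arrows of $Q'$.
Define the \emph{weight} of any arrow $\alpha\in Q_1$, and of the entries of
$W_\alpha$, to be $h(t(\alpha))-h(s(\alpha))$.
This gives a grading $R=\bigoplus_{n\in\BZ}R_n$; the word \emph{degree} keeps
its usual meaning.
The grading is the decomposition of $R$ under the one-parameter subgroup
$c\mapsto(c^{h(i)}\cdot 1_{V_i})_i$ of $G$.
Hence $I$ is the direct sum of the spaces $I_n=I\cap R_n$, and these are
$G$-stable because the subgroup is central.

\begin{lem}\label{positive}
Every arrow of $Q$ has positive weight.
In particular, $Q$ has no oriented cycles.
\end{lem}

\begin{proof}
Let $\mm$ be the ideal of the point $0$ in the graded domain $R/I$.
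The space $\mm/\mm^2=\CT^\ast$ is spanned by the variables belonging to arrows
of $Q'$.
So only positive weights occur in $\mm^r/\mm^{r+1}$, for every $r\geq1$.
An element of $\mm$ of weight at most $0$ thus lies in $\bigcap_r\mm^r$, which
is zero by Krull's intersection theorem.
But for each $\alpha\in Q_1$ some entry of $W_\alpha$ is a non-zero element
of $\mm$, because $N_\alpha\neq0$.
\end{proof}

\section{Equations of lowest weight}

We first describe the equivariant matrices of polynomials on $\rep_Q(\dd)$.

\begin{lem}\label{paths}
Let $i,j\in Q_0$.
The maps $W\mapsto W_\omega$, where $\omega$ runs through the paths from $i$
to $j$, form a basis of the space of $G$-equivariant polynomial maps
$F:\rep_Q(\dd)\to\Hom_k(V_i,V_j)$.
\end{lem}

\begin{proof}
This space is graded by the degrees $(n_\alpha)$ in the separate matrices
$W_\alpha$.
The maps $W\mapsto W_\omega$ are non-zero, as no coordinate of $\dd$ vanishes.
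They have distinct multidegrees, as $Q$ has no oriented cycles.
So they are linearly independent.

Let $F\neq0$ be equivariant of multidegree $(n_\alpha)$.
Equivariance under the centre $(k^\ast)^{Q_0}$ of $G$ gives
$$
\sum_{\alpha\in Q_1}n_\alpha\,(e_{t(\alpha)}-e_{s(\alpha)})=e_j-e_i,
$$
where $(e_v)$ is the standard basis of $\BZ^{Q_0}$.
Take $n_\alpha$ copies of each arrow $\alpha$, and walk from $i$ along unused
copies for as long as possible.
By the displayed equality the walk can stop only at $j$.
The remaining copies then have total weight zero, so there are none, by
Lemma~\ref{positive}.
Thus $F$ is multilinear in the arrows of a path $\omega$, whose vertices
$i=i_0,i_1,\ldots,i_m=j$ are distinct.
In other words, $F$ is a $G$-invariant element of
$$
\Hom_k(V_{i_0},V_{i_m})\otimes
\bigotimes_{l=1}^m\Hom_k(V_{i_{l-1}},V_{i_l})^\ast
\;\simeq\;\bigotimes_{l=0}^m\End_k(V_{i_l}).
$$
On the right, $\GL(V_{i_l})$ acts on the $l$-th factor alone, and fixes only
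the scalars there.
So the invariants form a line, and $F$ is a multiple of $W\mapsto W_\omega$.
\end{proof}

\begin{prop}\label{dense}
$I=0$, that is, $\ov{\CO}_N=\rep_Q(\dd)$.
\end{prop}

\begin{proof}
Assume $I\neq0$.
By Lemma~\ref{positive} there is a least $n$ with $I_n\neq0$, and $I_n$ is
finite dimensional.

We claim that every non-zero $f\in I_n$ has a non-zero linear part.
If not, $\init(f)$ has weight $n$ and degree at least two, so it involves only
variables of weight less than $n$.
The linear parts of the elements of $I$ involve only variables of weight at
least $n$.
Hence the variables occurring in $\init(f)$ can be given arbitrary values on
$\CT$, which contradicts \eqref{cone}.

Choose a simple $G$-submodule $S$ of $I_n$.
By the claim, taking linear parts embeds $S$ in the $G$-module
$$
\rep_Q(\dd)^\ast=\bigoplus_{\alpha\in Q_1}
\Hom_k(V_{s(\alpha)},V_{t(\alpha)})^\ast .
$$
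The summands are simple, because $Q$ has no loops.
So there is an isomorphism of $G$-modules $\Hom_k(V_i,V_j)^\ast\to S$ for some
$i$ and $j$.
It defines an equivariant polynomial map $F:\rep_Q(\dd)\to\Hom_k(V_i,V_j)$
whose entries form a basis of $S$.
By Lemma~\ref{paths}, $F(W)=W_\rho$ for some
$\rho\in\varepsilon_j\,kQ\,\varepsilon_i$.
Since $S\subseteq I$, we have $N_\rho=0$, and so
$\rho\in\Ann(N)\subseteq\CR_Q^2$.
Then the entries of $F$ have no linear terms, contrary to the claim.
\end{proof}

\begin{cor}\label{ann}
The annihilator of $N$ is zero.
\end{cor}

\begin{proof}
For $\rho\in\varepsilon_j\Ann(N)\,\varepsilon_i$, the map $W\mapsto W_\rho$
vanishes on $\CO_N$, hence everywhere by Proposition~\ref{dense}.
Lemma~\ref{paths} gives $\rho=0$.
\end{proof}

Proposition~\ref{dense} and Corollary~\ref{ann} prove Theorem~\ref{quiver},
and with it Theorem~\ref{main}.

\end{document}
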